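# A pigeonhole proof of the Bragman–Rowland formula for Fibonacci residues modulo prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bragman and Rowland used $p$-adic interpolation to find the limiting density of the residues attained by the Fibonacci sequence modulo powers of an odd prime $p$. We give a short, self-contained counting proof. It treats all odd primes together, including $3$, $5$ and any Wall–Sun–Sun primes. It also gives the exact number of residues modulo $p^\lambda$ for every $\lambda$ at least the Wall exponent of $p$.

## 1. Introduction

Let $F_n$ and $L_n$ be the Fibonacci and Lucas numbers, with $F_0=0$, $F_1=1$, $L_0=2$, $L_1=1$. Fix an odd prime $p$, and let $\pi$ be the period of $(F_n)$ modulo $p$. Let $\epsilon=\left(\frac p5\right)\in\{0,\pm1\}$ be the Legendre symbol, and let $e=\nu_p(F_{p-\epsilon})$ be the *Wall exponent*.

An index $i\in\{0,\dots,\pi-1\}$ is a *Lucas zero* if $p\mid L_i$, and a *Lucas non-zero* otherwise. Define

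- $N$ to be the number of distinct residues $F_i \bmod p^e$, as $i$ runs over the Lucas non-zeros;
- $Z$ to be the number of Lucas zeros $i$ such that $F_i\bmod p^e$ is not one of these $N$ residues.

**Theorem.** *For every odd prime $p$ and every $\lambda\ge e$,*
$$
\bigl|\{F_n \bmod p^\lambda : n\ge 0\}\bigr|
= N\,p^{\lambda-e}+Z\left\lceil \frac{p^{\lambda-2e+1}}{2(p+1)}\right\rceil .
$$
*Consequently,*
$$
\operatorname{dens}(p):=\lim_{\lambda\to\infty}\frac{|\{F_n \bmod p^\lambda : n\ge 0\}|}{p^\lambda}
=\frac{N}{p^e}+\frac{Z}{2p^{2e-1}(p+1)} .
$$

### Previous work

The formula for $\operatorname{dens}(p)$ is the main theorem of Bragman and Rowland [1, Theorem 1]. Rowland and Yassawi [8] had earlier treated $p=11$.

The proof in [1] is the only proof for general $p$ that I know of. It takes four sections and twenty auxiliary statements. It interpolates $F_n$ by analytic functions over $\mathbb Q_p(\sqrt5)$, built from Teichmüller representatives and the $p$-adic exponential and logarithm. It then computes the Haar measure of their images with Hensel's lemma, treating split and inert primes separately. It also uses Vinson's theorems on periods to locate the Lucas zeros, and Burr's theorem [2] for $p=5$.

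There is related work on how often each residue occurs. The frequencies are known for powers of $5$ (Niederreiter [7]), of $2$ (Jacobson [5]) and of $3$ (see [9, 10]). Somer and Carlip [3, 11] studied frequency bounds and stability for second-order recurrences modulo odd prime powers. They too give separate treatment to a class of "$p$-singular" terms.

### What is new

The contribution is the argument in Section 3. For $n$ in a fixed class modulo $\pi$, the pairs $(F_n,L_n)$ give exactly $p^{\lambda-e}$ points on a conic modulo $p^\lambda$. Each coordinate has at most $p^{\lambda-e}$ possible values. So a coordinate that determines the other must take all its possible values.

At a Lucas non-zero, $F_n$ determines $L_n$. At a Lucas zero, which is the hard case in [1], we exchange the two roles. The equation of the conic then puts the Fibonacci residues in bijection with a set of squares.

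The division into Lucas zeros and non-zeros comes from [1]. That paper also uses the conic's equation, to compute a discriminant, and presents the density of squares as a motivating analogy. The exact count in the Theorem is not stated there, although it could be extracted from the $p$-adic description given there.

The facts in Section 2 are classical, going back to Lucas [6] and Wall [13], and the count of squares is standard [12]. We prove all of them. Beyond Binet's formulas, we quote only Fermat's little theorem, Euler's criterion and quadratic reciprocity (see [4]), and these serve only to show that $e\ge1$.

## 2. The period modulo $p^\lambda$

Let $\phi=(1+\sqrt5)/2$. It is a unit of the ring $R=\mathbb Z[\phi]=\mathbb Z\oplus\mathbb Z\phi$. Binet's formulas
$$\sqrt5F_n=\phi^n-(-\phi)^{-n},\qquad L_n=\phi^n+(-\phi)^{-n}$$
give $F_{2n}=F_nL_n$ and
$$
L_n^2=5F_n^2+4(-1)^n. \tag{1}
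$$
With $F_{-1}=1$, induction gives $\phi^n=F_{n-1}+F_n\phi$ and $L_n=2F_{n-1}+F_n$. Hence $\pi$ is the order of $\phi$ modulo $p$, and for odd $q$,
$$
\phi^m\equiv\phi^n \pmod q\iff (F_m,L_m)\equiv(F_n,L_n)\pmod q. \tag{2}
$$
In particular $(F_\pi,L_\pi)\equiv(0,2)\pmod p$, so (1) shows that $\pi$ is even.

For $x=a+b\phi\in R$, put $\nu(x)=\min(\nu_p(a),\nu_p(b))$. This is the exponent of the largest power of $p$ dividing $x$ in $R$. It is unchanged when $x$ is multiplied by a unit, and $\nu(kx)=\nu(k)+\nu(x)$ for $k\in\mathbb Z$. Since $\sqrt5=2\phi-1$, we have $\nu(\sqrt5)=0$, even when $p=5$. Binet's formula can be written $(-\phi^2)^n-1=(-\phi)^n\sqrt5\,F_n$, so
$$
\nu\bigl((-\phi^2)^n-1\bigr)=\nu(F_n). \tag{3}
$$

**Lemma 1** (lifting the exponent). *If $x\in R$, $x\neq1$ and $x\equiv1\pmod p$, then $\nu(x^k-1)=\nu(x-1)+\nu(k)$ for all $k\ge1$.*

*Proof.* Write $x=1+p^ay$ with $a\ge1$ and $\nu(y)=0$. As $p$ is odd, the binomial theorem gives
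$$
x^k\equiv1+kp^ay \pmod{p^{a+1}},\qquad x^p\equiv1+p^{a+1}y\pmod{p^{a+2}}.
$$
These settle the cases $p\nmid k$ and $k=p$. The general case follows by applying them repeatedly. ∎

**Lemma 2.**

1. *We have $\nu(\phi^\pi-1)=e\ge1$. For $\lambda\ge e$, the order of $\phi^\pi$ modulo $p^\lambda$ is $p^{\lambda-e}$.*
2. *If $p\mid L_i$, then $p\nmid 5F_i$ and $p^e\mid L_i$.*

*Proof.* Put $h=p-\epsilon$. If $p=5$, then $e=1$ because $F_5=5$. Otherwise $5^{(p-1)/2}\equiv\epsilon \pmod p$, so
$$2\phi^p\equiv(1+\sqrt5)^p\equiv1+\epsilon\sqrt5=2\epsilon\phi^{\epsilon}\pmod p.$$
Thus $\phi^h\equiv\epsilon\pmod p$, and comparing coefficients of $\phi$ gives $p\mid F_h$. So $e\ge1$ in all cases.

By (3), $\nu((-\phi^2)^h-1)=e$. Lemma 1 with exponent $2$ gives $\nu(\phi^{4h}-1)=e$. Hence $4h=k\pi$ for some integer $k$, and Lemma 1 gives
$$e=\nu(\phi^\pi-1)+\nu(k).$$
Here $\nu(k)=0$: for $p\ne5$ because $p\nmid4h$, and for $p=5$ because $e=1\le\nu(\phi^\pi-1)$. So $\nu(\phi^\pi-1)=e$. The statement about the order follows from Lemma 1.

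Now let $p\mid L_i$. Then $p\nmid5F_i$ by (1), so (3) gives
$$\nu(L_i)=\nu(F_{2i})=\nu(\phi^{4i}-1).$$
This is positive, so $\pi\mid4i$. By part 1 it is therefore at least $e$. ∎

## 3. Proof of the Theorem

Fix $\lambda\ge e$. For an integer $a$, define the *block*
$$B(a)=\{x\in\mathbb Z/p^\lambda\mathbb Z : x\equiv a \pmod{p^e}\}.$$
Each block has $p^{\lambda-e}$ elements, and two blocks are equal or disjoint. Moreover,
$$
\text{if } p\nmid a, \text{ then squaring is injective on } B(a). \tag{4}
$$
Indeed, $u^2-v^2=(u-v)(u+v)$, and $u+v$ is a unit because $u+v\equiv2a\pmod p$.

For $0\le i<\pi$, let
$$P_i=\{(F_n,L_n)\bmod p^\lambda : n\ge0,\ n\equiv i \pmod\pi\},$$
and let $S_i$ be the set of first coordinates of the points of $P_i$. We must count $\bigcup_i S_i$. By (2) and Lemma 2,
$$
P_i\subseteq B(F_i)\times B(L_i)\qquad\text{and}\qquad |P_i|=p^{\lambda-e}. \tag{5}
$$
Since $\pi$ is even, (1) shows that every $(x,y)\in P_i$ satisfies
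$$
y^2=5x^2+4(-1)^i. \tag{6}
$$

**Lucas non-zeros.** Suppose $p\nmid L_i$. By (4) and (6), a point $(x,y)\in P_i$ is determined by $x$. By (5), $x$ therefore takes $p^{\lambda-e}$ values, all in $B(F_i)$. Hence
$$S_i=B(F_i).$$

**Lucas zeros.** Suppose $p\mid L_i$. By Lemma 2, $p\nmid5F_i$ and $B(L_i)=B(0)$. By (4), the map $g(x)=5x^2+4(-1)^i$ is injective on $B(F_i)$. So, by (6), a point $(x,y)\in P_i$ is determined by $y$. By (5), $y$ therefore takes every value in $B(0)$. Hence $g$ maps $S_i$ bijectively onto the set
$$Q=\{y^2:y\in B(0)\}.$$

**The union.** The Lucas non-zeros contribute $N$ full blocks. For a Lucas zero $i$, the set $S_i\subseteq B(F_i)$ either lies inside one of these blocks or is disjoint from all of them. By definition, the second alternative holds for exactly $Z$ Lucas zeros.

Different Lucas zeros have different blocks. Indeed, if $i$ and $j$ are Lucas zeros with $B(F_i)=B(F_j)$, then $(F_i,L_i)\equiv(F_j,L_j)\pmod p$. By (2), $\phi^i\equiv\phi^j\pmod p$, so $i=j$. Therefore
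$$
\Bigl|\bigcup_i S_i\Bigr|=N\,p^{\lambda-e}+Z\,|Q|. \tag{7}
$$

**Counting the squares.** The nonzero elements of $Q$ are the residues $p^{2j}u^2$ with $e\le j<\lambda/2$ and $p\nmid u$. For fixed $j$ they correspond to the squares of units modulo $p^{\lambda-2j}$. Squaring is two-to-one on these units, so
$$
|Q|-1=\sum_{e\le j<\lambda/2}\frac{p-1}{2}\,p^{\lambda-2j-1}.
$$
The same sum taken over all $j\ge e$ equals $p^{\lambda-2e+1}/(2(p+1))$. The added terms have a positive total of at most $\frac{p-1}2(p^{-1}+p^{-3}+\cdots)<1$. Hence
$$|Q|=\left\lceil \frac{p^{\lambda-2e+1}}{2(p+1)}\right\rceil.$$
Substituting in (7) gives the exact count. Dividing by $p^\lambda$ and letting $\lambda\to\infty$ gives the density. ∎

**Example.** For $p=19$ we have $e=1$, $N=11$ and $Z=1$. The count is $11\cdot19^{\lambda-1}+\lceil19^{\lambda-1}/40\rceil$. For $\lambda=1,2,3,4$ this gives $12$, $210$, $3981$, $75621$, in agreement with the values listed in [1].

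## 4. The prime 2

For completeness, we also prove the companion result $\operatorname{dens}(2)=21/32$ of [1] by counting. It can also be read off from Jacobson's frequencies [5].

**Proposition.** *For $\lambda\ge5$, the Fibonacci residues modulo $2^\lambda$ are the odd residues, the multiples of $8$, and the residues congruent to $2$ modulo $32$. Their proportion is $\frac12+\frac18+\frac1{32}=\frac{21}{32}$.*

*Proof.* Define $\nu$ as before, with $p=2$. Equation (3) still holds, and the proof of Lemma 1 works when $x\equiv1\pmod4$. Taking $x=\phi^{12}$ and using $F_6=8$, we get $\nu(F_{6k})=3+\nu(k)$.

Modulo $8$, the Lucas numbers repeat the pattern $2,1,3,4,7,3,2,5,7,4,3,7$. So $\nu(L_n)$ depends only on $n\bmod6$ and is at most $2$. Binet's formulas give $F_{n+12k}-F_n=F_{6k}L_{n+6k}$. For $0\le i<12$, put $c_i=3+\nu(L_i)$. Then
$$
\nu(F_{i+12k}-F_{i+12k'})=c_i+\nu(k-k')\qquad(k>k'\ge0).
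$$
Thus all the terms $F_{i+12k}$ are congruent to $F_i$ modulo $2^{c_i}$, and the first $2^{\lambda-c_i}$ of them are distinct modulo $2^\lambda$. They therefore fill that class.

The indices $i=0,6$ give the classes $0$ and $8$ modulo $16$. The indices $i=3,9$ both give $2$ modulo $32$. The remaining indices give odd classes modulo $8$, and $F_1,F_4,F_5,F_{10}\equiv1,3,5,7\pmod 8$ represent all four. ∎
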